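\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sq}{\square}
\newcommand{\bP}{\bar{P}}
\newcommand{\Poi}{\mathbf{\Pi}}
\newcommand{\Wo}{\mathbb{W}^{o}}
\newcommand{\Ws}{\mathbb{W}^{\star}}
\newcommand{\bW}{\overline{\mathbb{W}}}
\newcommand{\Fb}{\overline{\mathcal{F}}_{\beta}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\bent}{\overline{\mathsf{ent}}}
\newcommand{\KN}{\mathbb{K}_N}
\newcommand{\UN}{\mathbb{U}_N}
\newcommand{\Pinv}{\mathcal{P}_{\mathrm{inv},1}}
\DeclareMathOperator{\Ent}{Ent}
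\DeclareMathOperator{\dive}{div}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Large deviations for the two-component plasma: a short proof]{A short proof of the large deviation principle for the two-dimensional two-component plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the large deviation principle of Lebl\'e, Serfaty and Zeitouni for the two-component plasma, in the whole range $0<\beta<2$. Screening is done by multiplying the electric field by a cutoff and replacing the charge thus created by independent particles. Short dipoles are controlled by the Cauchy--Schwarz inequality, with no enumeration of graphs. The proof also shows that the free energy functional is lower semi-continuous.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}
Place charges $q_1=\dots=q_N=1$ and $q_{N+1}=\dots=q_{2N}=-1$ at points $z_1,\dots,z_{2N}$ of $\Lambda:=[0,1]^2$, and let $g(x):=-\log|x|$. The two-component plasma at inverse temperature $\beta$ is the probability measure
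\begin{equation}\label{gibbs}
d\mathbb{P}_N^\beta:=\frac{1}{Z_{N,\beta}}e^{-\frac\beta2 w_N}\,dz_1\cdots dz_{2N},
\qquad w_N:=\sum_{i\ne j}q_iq_j\,g(z_i-z_j).
\end{equation}
Opposite charges collapse onto each other when $\beta\ge2$ \cite{DL}, so we fix $0<\beta<2$. In this range the thermodynamic limit was studied by Fr\"ohlich \cite{Fr} and by Gunson and Panta \cite{GP}. Lebl\'e, Serfaty and Zeitouni \cite{LSZ}, building on the one-component analysis of \cite{LS}, then described the system at the microscopic scale through a Large Deviation Principle (LDP). Our purpose is to give a simpler proof of their theorem.

\subsection{Main result}
The objects below are those of \cite{LSZ}. Let $\X$ be the Polish space of signed configurations, that is, of pairs $\Cs=(\Cs^+,\Cs^-)$ of locally finite counting measures on $\R^2$, with the vague topology. We write $q_p$ for the sign of a point $p\in\Cs$, and $\theta_z\Cs$ for the translate of $\Cs$ by $-z$. A configuration is \emph{simple} if no two of its points coincide. We set $\sq_R:=(-R/2,R/2)^2$.

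Let $\mathcal{P}(\Lambda\times\X)$ be the space of probability measures on $\Lambda\times\X$ whose first marginal is the Lebesgue measure, with the weak topology. The \emph{tagged empirical field} of a configuration is
\[
i_N(\Cs):=\int_\Lambda\delta_{(x,\theta_{\sqrt Nx}\Cs)}\,dx\ \in\ \mathcal{P}(\Lambda\times\X).
\]
We denote by $\overline{\mathfrak{P}}{}_N^\beta$ its law when $\Cs$ consists of the charges $q_i$ at the blown-up points $\sqrt Nz_i$, sampled from \eqref{gibbs}.

Given $\bP\in\mathcal{P}(\Lambda\times\X)$, we write $\bP^x$ for its disintegration and \emph{always write $P=\int_\Lambda\bP^x\,dx$ for its second marginal}. We call $\bP$ stationary if almost every $\bP^x$ is translation invariant. Its total intensities are then $\rho^\pm:=\Esp_P[\Cs^\pm(\sq_1)]$, and $\Pinv$ is the set of stationary $\bP$ with $\rho^+=\rho^-=1$.

Let $\Poi$ be the law of two independent Poisson processes of intensity $1$, and let a subscript $R$ on a law denote restriction to $\sq_R$. With $\Ent$ the usual relative entropy, the specific relative entropies of stationary laws are
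\begin{equation}\label{defent}
\ent[P]:=\lim_{R\to\infty}\frac1{R^2}\Ent(P_R|\Poi_R),\qquad
\bent[\bP]:=\int_\Lambda\ent[\bP^x]\,dx .
\end{equation}

For $p\in\Cs$, let $r(p)$ be the minimum of $1$ and of half the distance from $p$ to the other points, of either sign; it is $0$ at a multiple point. The open disks $D_p:=D(p,r(p))$ are disjoint. Let $\delta_p^{(r)}$ be the uniform probability measure on the circle of center $p$ and radius $r\ge0$, and put
\[
\sigma_\Cs:=\sum_{p\in\Cs}q_p\,\delta_p^{(r(p))}.
\]
A field $E\in L^2_{\rm loc}(\R^2,\R^2)$ is \emph{compatible} with $\Cs$ if $-\dive E=2\pi\sigma_\Cs$. The positive part of the energy and the dipole contribution are
\[
\Wo(\Cs):=\inf_{E\text{ compatible}}\ \limsup_{R\to\infty}\frac1{2\pi R^2}\int_{\sq_R}|E|^2,
\qquad
\Ws(\Cs):=\limsup_{R\to\infty}\frac1{R^2}\sum_{p\in\Cs\cap\sq_R}\log\frac1{r(p)} .
\]
If $\bP\in\Pinv$ and $\bent[\bP]<\infty$, then $\Esp_P[\Ws]$ is finite (Lemma \ref{lem:Wstar}), and we set
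\[
\bW(\bP):=\Esp_P[\Wo]-\Esp_P[\Ws],\qquad \Fb(\bP):=\frac\beta2\,\bW(\bP)+\bent[\bP].
\]
For every other $\bP$ we set $\Fb(\bP):=+\infty$.

\begin{theo}\label{theo:LDP}
Let $0<\beta<2$. The functional $\Fb$ has compact sub-level sets and a finite minimum. The laws $\overline{\mathfrak{P}}{}_N^\beta$ obey an LDP at speed $N$ with good rate function $\Fb-\min\Fb$.
\end{theo}

\begin{coro}\label{coro:Z}
As $N\to\infty$, $\ \log Z_{N,\beta}=\frac\beta2N\log N-N\min\Fb+o(N)$.
\end{coro}

These are Theorem 1 of \cite{LSZ} and its corollary; we do not revisit the applications given there. The rate function of \cite{LSZ} is written with the lower semi-continuous regularization $\overline{\mathcal{F}}{}^{\rm sc}_\beta$ of $\Fb$, and it is left open whether the two coincide. Theorem \ref{theo:LDP} shows that they do, as a formal consequence of matching upper and lower bounds.

We add two remarks on the definitions. First, \cite{LSZ} defines $\Wo$ by truncating the fields of the point charges. For a simple configuration, the truncated fields lying in $L^2_{\rm loc}$ are exactly our compatible fields, and configurations are a.s.\ simple when the entropy is finite. Second, every pair is counted twice in $w_N$, and $\Wo$ carries a factor $1/2\pi$. This is the normalization imposed by the energy identity of \cite[Section 2.2]{LSZ}, although these two constants are missing from some displays of that paper.

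\subsection{Method and relation to earlier work}\mbox{}

\para{Screening.}
The longest part of \cite{LSZ} is the lower bound. It adapts the screening procedure developed for one-component systems, see \cite{SS,LS}. In each large square one selects a good contour, erases the points outside it, and cuts the boundary layer into cells. One then solves Neumann problems in the cells, inserts perturbed lattices, and estimates the phase-space volume that was lost.

Here we multiply the field by a cutoff (Lemma \ref{lem:screen}). This creates a charge density $h$ on which we have no pointwise control. None is needed: since particles of both signs are available, we can sample positive ones from $h_+$ and negative ones from $h_-$, and the mean energy is then explicit (Lemma \ref{lem:fill}). The same step brings the number of particles of each sign to exactly $N$.

This construction has two precedents. Armstrong and Serfaty \cite{AS} made one-component screening probabilistic by filling the boundary layer with random points. Lewin, Lieb and Seiringer \cite{LLS} melted the boundary of a Wigner crystal into a fluid; see \cite{La} for the logarithmic case.

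\para{Dipole contributions.}
The exponential moments of $\sum_p\log(1/r(p))$ are estimated in \cite{GP} by counting nearest-neighbor graphs and evaluating Dirichlet integrals. The graph method is also the one used in \cite{LSZ,JSW,BS}. We only use that the nearest neighbor of $z_i$ has an index either smaller or larger than $i$. The Cauchy--Schwarz inequality separates the two cases, after which the points can be integrated one at a time (Lemma \ref{lem:NN}). This works up to the sharp threshold $\beta=2$.

\para{What is retained.}
From \cite{GP,LSZ} we keep the smearing of charges at the nearest-neighbor distance, a form of Onsager's argument \cite{On}. From \cite{LS,LSZ} we keep the ideas of sampling independent squares, of building stationary fields by averaging, and of setting aside the points that have a very close neighbor. The local energy $e_R$ below is the ``best energy'' of \cite[Section 5.3]{LSZ}; we use it as a lower bound, in the spirit of the superadditive quantities of \cite{AS}. Of the process-level LDP for independent points \cite{GZ,LS} we need only the easy half. Everything just listed is proved here. The external inputs are textbook facts, recalled in Section \ref{sec:notation}.

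\para{Plan of the paper.}
Section \ref{sec:prelim} collects notation and two lemmas on the energy. Section \ref{sec:gibbs} controls the dipoles and reduces Theorem \ref{theo:LDP} to two local estimates. These are proved in Sections \ref{sec:LB} and \ref{sec:UB}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{General notation}\label{sec:notation}
We write $a:=\beta/2\in(0,1)$ and $\Lambda_N:=\sqrt N\Lambda$. The letter $C$ denotes universal constants.

\para{Topology.}
Fix a countable set of nonnegative $\varphi\in C_c(\R^2)$ generating the vague topology. Let $(f_k)_{k\ge1}$ list the monomials in the coordinates of $x$ and in the functions $\exp(-\int\varphi\,d\Cs^\pm)$. By the Stone--Weierstrass theorem on $[0,1]^{\mathbb{N}}$, the weak topology is metrized by
\[
d(\bP,\bar Q):=\sum_k2^{-k}\Big|\int f_k\,d\bP-\int f_k\,d\bar Q\Big|.
\]
We denote the open balls by $B(\bP,\ep)$. Each $f_k$ is a product $u(x)v(\Cs)$ of continuous functions with values in $[0,1]$, where $v$ depends only on the configuration in some $\sq_\ell$. Adding a point to $\Cs$ thus changes $\int f_k\,di_N(\Cs)$ by at most $\ell^2/N$. Hence for each $\ep>0$ there is $\eta>0$, independent of $N$, such that
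\begin{equation}\label{stable}
\text{adding, removing or moving at most $\eta N$ points displaces $i_N(\Cs)$ by at most $\ep$.}
\end{equation}

\para{Entropy.}
On a Polish space we have the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}:
\begin{equation}\label{DV}
\Ent(Q|Q')=\sup_{f\text{ bounded continuous}}\big(\Esp_Q[f]-\log\Esp_{Q'}[e^f]\big).
\end{equation}
Moreover, by Jensen's inequality, if $\Ent(Q|Q')<\infty$ and $f$ is nonnegative or $Q$-integrable, then
\begin{equation}\label{entineq}
\Esp_Q[f]\le\Ent(Q|Q')+\log\Esp_{Q'}[e^f].
\end{equation}
Entropy relative to a product measure is superadditive. For stationary $P$ this gives $\Ent(P_L|\Poi_L)\ge\lfloor L/R\rfloor^2\Ent(P_R|\Poi_R)$, so the limit in \eqref{defent} exists and is a supremum. By convexity, if $\bP$ is stationary and $A\subset\Lambda$ has positive area, the law $P^A:=|A|^{-1}\int_A\bP^x\,dx$ satisfies
\begin{equation}\label{entsup}
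\Ent(P^A_R|\Poi_R)\le\frac{R^2}{|A|}\int_A\ent[\bP^x]\,dx .
\end{equation}
In particular, configurations are $P$-a.s.\ simple if $\bent[\bP]<\infty$.

\para{Ergodic theorem.}
Let $P$ be stationary, $\mathcal{I}$ the invariant $\sigma$-field, and $f\ge0$ measurable. Wiener's theorem \cite[Chapter 10]{Ka} states that $L^{-2}\int_{\sq_L}f(\theta_z\Cs)\,dz\to\Esp_P[f|\mathcal{I}]$ a.s.\ as $L\to\infty$. (The non-integrable case follows from the integrable one by truncation.) For $f=\sum_{p\in\Cs\cap\sq_1}\log(1/r(p))$, the sum defining $\Ws$ lies between the integrals of $f(\theta_z\Cs)$ over $\sq_{R-1}$ and $\sq_{R+1}$. Therefore
\begin{equation}\label{Wstar}
\Esp_P[\Ws]=\Esp_P\sum_{p\in\Cs\cap\sq_1}\log\frac1{r(p)} .
\end{equation}

\subsection{Electric form of the energy}
We identify a finite simple configuration $\omega$ with the measure $\sum_pq_p\delta_p$. For a compactly supported $h\in L^2(\R^2)$, possibly zero, let
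\[
H(\omega+h):=\iint_{x\ne y}g(x-y)\,d(\omega+h)(x)\,d(\omega+h)(y).
\]

\begin{lem}\label{lem:onsager}
Assume that $\omega+h$ has total charge zero. Let $D(p,r_p)$, $p\in\omega$, be disjoint open disks of positive radii on which $h$ vanishes, and let $\nu:=\sum_pq_p\delta_p^{(r_p)}+h$. Then
\[
H(\omega+h)=\min\Big\{\frac1{2\pi}\int_{\R^2}|G|^2\ :\ -\dive G=2\pi\nu\Big\}-\sum_{p\in\omega}\log\frac1{r_p}.
\]
\end{lem}

\begin{proof}
Let $V:=g*\nu$. Newton's theorem, $g*\delta_p^{(r)}=-\log\max(|\cdot-p|,r)$, gives $\int V\,d\nu=H(\omega+h)+\sum_p\log(1/r_p)$. The function $V$ is continuous and in $H^1_{\rm loc}$. By neutrality, $V=O(|x|^{-1})$ and $\nabla V=O(|x|^{-2})$ at infinity. We may thus test the equation of an admissible $G\in L^2$ against $V$, which gives $\int G\cdot\nabla V=2\pi\int V\,d\nu$. Since $\nabla V$ is itself admissible,
\[
\int G\cdot\nabla V=2\pi\int V\,d\nu=\int|\nabla V|^2 ,
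\]
and the Cauchy--Schwarz inequality shows that $\nabla V$ is the minimizer.
\end{proof}

\subsection{Energy of stationary processes}
For an integer $R\ge1$, define
\[
e_R(\Cs):=\inf\Big\{\frac1{2\pi R^2}\int_{\sq_R}|E|^2\ :\ -\dive E=2\pi\sigma_\Cs\text{ in }\sq_R\Big\}\in[0,\infty].
\]
By Fubini's theorem, if $E$ is compatible with $\Cs$ and $A$ is a square, then
\begin{equation}\label{avg}
\int_Ae_R(\theta_z\Cs)\,dz\le\frac1{2\pi}\int_{A+\sq_R}|E|^2 .
\end{equation}
Choose a sequence $\varphi_k\in C_c^\infty(\sq_R)$ whose span is dense for the $C^1$ norm and whose gradients are orthonormal in $L^2$. The constraint on $E$ reads $\int E\cdot\nabla\varphi_k=2\pi\int\varphi_k\,d\sigma_\Cs$ for all $k$. The infimum, and the minimizer $E^R_\Cs$ when it is finite, are therefore
\begin{equation}\label{bessel}
e_R(\Cs)=\frac{2\pi}{R^2}\sum_k\Big(\int\varphi_k\,d\sigma_\Cs\Big)^2,\qquad
E^R_\Cs=2\pi\sum_k\Big(\int\varphi_k\,d\sigma_\Cs\Big)\nabla\varphi_k .
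\end{equation}
When configurations converge vaguely, their points converge locally after relabeling, and so do the radii $r(p)$. Thus $\Cs\mapsto\int\varphi_k\,d\sigma_\Cs$ is continuous. By \eqref{bessel}, \emph{$e_R$ is lower semi-continuous}, and $E^R_\Cs(x)$ has a version jointly measurable in $(\Cs,x)$. We extend it by $0$ outside $\sq_R$.

\begin{lem}\label{lem:field}
Let $P$ be a stationary law on $\X$ with finite intensity. Then $\Esp_P[\Wo]=\sup_R\Esp_P[e_R]$. If this number is finite, there is $F\in L^2(P;\R^2)$ with $\Esp_P|F|^2=2\pi\,\Esp_P[\Wo]$ such that $E_\Cs(x):=F(\theta_x\Cs)$ is a.s.\ compatible with $\Cs$.
\end{lem}

\begin{proof}
Let $w:=\sup_R\Esp_P[e_R]$. Taking $A=\sq_L$ in \eqref{avg} and letting $L\to\infty$ gives $\Wo\ge\sup_R\Esp_P[e_R|\mathcal{I}]$ a.s. Hence $\Esp_P[\Wo]\ge w$, and we may assume $w<\infty$.

We average the local minimizers over the position of the square:
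\[
F_R(\Cs):=\frac1{R^2}\int E^R_{\theta_z\Cs}(-z)\,dz,\qquad\text{so that}\qquad
F_R(\theta_x\Cs)=\frac1{R^2}\int E^R_{\theta_z\Cs}(x-z)\,dz .
\]
Jensen's inequality and stationarity give $\Esp_P|F_R|^2\le2\pi w$. Let $F$ be a weak limit point in $L^2(P)$ as $R\to\infty$.

For $\varphi\in C_c^\infty(\sq_\ell)$, the formula $TF(\Cs):=\int F(\theta_x\Cs)\cdot\nabla\varphi(x)\,dx$ defines a bounded operator from $L^2(P;\R^2)$ to $L^2(P)$. In $TF_R$, each $z\in\sq_{R-\ell}$ contributes exactly $2\pi\int\varphi\,d\sigma_\Cs$, because $\varphi$ is supported in $z+\sq_R$. For the other $z$, only points $x-z\notin\sq_{R-2\ell}$ occur. By stationarity and the Cauchy--Schwarz inequality,
\begin{align*}
\Esp_P\Big|TF_R-\Big(1-\frac\ell R\Big)^2\,2\pi\int\varphi\,d\sigma_\Cs\Big|
&\le\frac{\|\nabla\varphi\|_{L^1}}{R^2}\,\Esp_P\int_{\sq_R\setminus\sq_{R-2\ell}}|E^R_\Cs|\\
&\le\|\nabla\varphi\|_{L^1}\sqrt{8\pi w\ell/R}.
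\end{align*}
It follows that $TF=2\pi\int\varphi\,d\sigma_\Cs$ a.s. Using a countable dense set of $\varphi$, we see that $E_\Cs$ is a.s.\ compatible with $\Cs$. The ergodic theorem now gives
\[
\sup_R\Esp_P[e_R|\mathcal{I}]\le\Wo\le\frac1{2\pi}\Esp_P\big[|F|^2\,\big|\,\mathcal{I}\big]\quad\text{a.s.}
\]
The left side has mean at least $w$ and the right side has mean at most $w$. All three terms thus agree a.s., which also shows that $\Wo$ is $P$-measurable.
\end{proof}

\section{The Gibbs measure and the main conclusions}\label{sec:gibbs}

Let $\UN$ be the law of $N$ positive and $N$ negative independent uniform points in $\Lambda_N$. Define a measure on $\mathcal{P}(\Lambda\times\X)$ by
\[
\KN(A):=\Esp_{\UN}\big[e^{-aH(\Cs)}\one_{i_N(\Cs)\in A}\big],
\]
and let $K_N$ be its total mass. Since $\sum_{i\ne j}q_iq_j=-2N$, the blown-up configuration satisfies $w_N=H(\Cs)-N\log N$. Hence
\begin{equation}\label{blowup}
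Z_{N,\beta}=N^{aN}K_N,\qquad \overline{\mathfrak{P}}{}_N^\beta=\KN/K_N .
\end{equation}

\subsection{Exponential moments of the dipole contribution}
For $0\le s<1$, $b\ge0$, $0<\tau\le1$ and a finite configuration $\Cs$, set
\[
S_{s,b,\tau}(\Cs):=\sum_{p\in\Cs}\psi(r(p)),\qquad \psi(r):=\Big(s\log\frac1r+b\Big)\one_{r<\tau},
\qquad \kappa_{s,b,\tau}:=\frac{4\pi e^{2b}}{1-s}\,\tau^{2-2s}.
\]
Note that $\kappa_{s,b,\tau}\to0$ as $\tau\to0$.

\begin{lem}\label{lem:NN}
If $\Cs$ consists of $n$ independent uniform points $z_1,\dots,z_n$ in a set of area $A$, then
\[
\Esp\,e^{S_{s,b,\tau}(\Cs)}\le\big(1+n\kappa_{s,b,\tau}/A\big)^n .
\]
For $A=N$ and $n\le2N$, this is at most $\exp(4N\kappa_{s,b,\tau})$.
\end{lem}

\begin{proof}
Let $r_i^<:=\frac12\min_{j<i}|z_i-z_j|$ and $r_i^>:=\frac12\min_{j>i}|z_i-z_j|$, with $\min\emptyset=\infty$ and $\psi(\infty)=0$. If $r(z_i)<\tau$, then $r(z_i)$ is one of these two numbers, so $\psi(r(z_i))\le\psi(r_i^<)+\psi(r_i^>)$. By the Cauchy--Schwarz inequality and the symmetry that reverses the labels,
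\[
\Esp\,e^{S_{s,b,\tau}}\le\Esp\prod_{i=1}^ne^{2\psi(r_i^<)}
\le\Esp\prod_{i=1}^n\Big(1+\sum_{j<i}\big(e^{2\psi(|z_i-z_j|/2)}-1\big)\Big).
\]
The $i$-th factor involves only $z_1,\dots,z_i$. We integrate $z_n$ first, then $z_{n-1}$, and so on, using each time
\[
\int_{\R^2}\big(e^{2\psi(|x|/2)}-1\big)\,dx\le8\pi e^{2b}\int_0^\tau r^{1-2s}\,dr=\kappa_{s,b,\tau}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Wstar}
If $\bP$ is stationary and $\rho^\pm$ and $\bent[\bP]$ are finite, then $\Esp_P[\Ws]<\infty$.
\end{lem}

\begin{proof}
Let $S:=S_{1/2,0,\tau}(\Cs\cap\sq_5)$ and $\kappa:=\kappa_{1/2,0,\tau}$, with $\tau$ so small that $2e\kappa<1$. By Lemma \ref{lem:NN} and the bound $n!\ge(n/e)^n$,
\[
\Esp_\Poi[e^S]\le\sum_{n\ge0}\frac{50^n}{n!}\Big(1+\frac{n\kappa}{25}\Big)^n<\infty .
\]
So $\Esp_P[S]<\infty$, by \eqref{entineq} and \eqref{entsup}. For $p\in\sq_1$ the radius $r(p)$ is determined by $\Cs\cap\sq_5$. Hence \eqref{Wstar} is at most $2\Esp_P[S]+(\rho^++\rho^-)\log(1/\tau)$.
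\end{proof}

\subsection{Bounds on the partition function}

\begin{lem}\label{lem:K}
We have $\log K_N=O(N)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:onsager} gives $-aH\le S_{a,0,1}$, so the upper bound follows from Lemma \ref{lem:NN}. For the lower bound, cut $\Lambda_N$ into $\lceil\sqrt N\rceil^2\le4N$ equal squares and fix $N$ of them. With probability at least $(N!/(4N)^N)^2\ge(4e)^{-2N}$, each of these contains one charge of each sign. Given this event, the interaction between two distinct squares has mean zero by symmetry, and the energy within each square is at most $\log2$. Jensen's inequality gives $K_N\ge(4e)^{-2N}2^{-N}$.
\end{proof}

\subsection{Conclusion}
The next two propositions are proved in Sections \ref{sec:LB} and \ref{sec:UB}.

\begin{prop}\label{prop:LB}
For every $\bP\in\mathcal{P}(\Lambda\times\X)$ and every $\ep>0$,
\[
\liminf_{N\to\infty}\frac1N\log\KN(B(\bP,\ep))\ge-\Fb(\bP).
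\]
\end{prop}

\begin{prop}\label{prop:UB}
For every $\bP\in\mathcal{P}(\Lambda\times\X)$,
\begin{equation}\label{UB}
\lim_{\ep\to0}\limsup_{N\to\infty}\frac1N\log\KN(B(\bP,\ep))\le-\Fb(\bP).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:LDP} and Corollary \ref{coro:Z}]
By Fubini's theorem, every $\KN$ is carried by
\[
\mathcal{K}:=\big\{\bP\ :\ \Esp_P[\Cs^\pm(O)]\le|O|\text{ for all open }O\subset\R^2\big\}.
\]
This set is closed because $\Cs\mapsto\Cs^\pm(O)$ is lower semi-continuous, and tight by Markov's inequality. It is therefore compact.

The two propositions show that \eqref{UB} is an equality. Its left side is upper semi-continuous in $\bP$, since an open ball contains a ball around each of its points. So $\Fb$ is lower semi-continuous. It never equals $-\infty$ and equals $+\infty$ outside $\mathcal{K}$, hence it has compact sub-level sets and attains its minimum.

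Proposition \ref{prop:LB} gives $\liminf\frac1N\log\KN(A)\ge-\inf_A\Fb$ for open $A$. For closed $A$, covering $A\cap\mathcal{K}$ by finitely many small balls and using \eqref{UB} gives $\limsup\frac1N\log\KN(A)\le-\inf_A\Fb$. Taking for $A$ the whole space, we get $\frac1N\log K_N\to-\min\Fb$, which is finite by Lemma \ref{lem:K}. Both statements now follow from \eqref{blowup}.
\end{proof}

\section{Large deviations: lower bound}\label{sec:LB}

We use the increasing function $\Theta(t):=t\log(e+t)$, $t\ge0$. It satisfies $t\le\Theta(t)\le C(1+t^2)$ and $\Theta(2t)\le4\Theta(t)$, hence also $\Theta(t+t')\le4\Theta(t)+4\Theta(t')$.

\subsection{Screening by a cutoff}

\begin{lem}\label{lem:screen}
Let $\Cs$ be simple, $E$ compatible with $\Cs$, and $R\ge3$. Let $A:=\sq_{R+6}\setminus\sq_{R-2}$ and
\[
\Gamma=\Gamma(\Cs,E):=\int_A(1+|E|^2)+\sum_{p\in\Cs\cap A}\Big(1+\log\frac1{r(p)}\Big).
\]
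There are a field $G$ and a function $h$, both in $L^2$ and vanishing outside $\sq_{R+4}$, such that $h=0$ on $D_p$ for every $p\in\Cs\cap\sq_R$, and
\begin{gather}
-\dive G=2\pi\Big(\sum_{p\in\Cs\cap\sq_R}q_p\delta_p^{(r(p))}+h\Big)\quad\text{in }\R^2,\label{divG}\\
\int|G|^2\le\int_{\sq_R}|E|^2+C\Gamma,\qquad\int\Theta(|h|)\le C\Gamma.\label{boundG}
\end{gather}
In particular, the measure in \eqref{divG} has total charge zero.
\end{lem}

\begin{proof}
We first spread each charge lying outside $\sq_R$ uniformly over its disk. The field $Y_p(x):=-r(p)^{-2}(x-p)\one_{D_p}(x)$ satisfies
\[
-\dive Y_p=2\pi\Big(\frac{\one_{D_p}}{|D_p|}-\delta_p^{(r(p))}\Big),\qquad\int|Y_p|^2=\frac\pi2 .
\]
Set
\[
E':=E+\sum_{p\in\Cs\setminus\sq_R}q_pY_p,\qquad h':=\sum_{p\in\Cs\setminus\sq_R}q_p\frac{\one_{D_p}}{|D_p|},
\]
so that the pair $(E',h')$ solves \eqref{divG}. Let $\chi:\R^2\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $\sq_{R+2}$ and to $0$ outside $\sq_{R+4}$. Define
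\[
G:=\chi E',\qquad h:=\chi h'-\frac1{2\pi}\nabla\chi\cdot E' .
\]
The disks of the points of $\sq_R$ lie in $\sq_{R+2}$ and do not meet the other disks. So $h$ vanishes on them, and the product rule gives \eqref{divG}. The total charge is zero because $G$ has compact support.

We have $E'=E$ in $\sq_{R-2}$, and only points of $A$ contribute to $E'-E$ and $h'$ in $\sq_{R+4}$. As the disks are disjoint,
\[
\int_{\sq_{R+4}\setminus\sq_{R-2}}|E'|^2\le C\Gamma,\qquad
\int\Theta(|\chi h'|)\le\sum_{p\in\Cs\cap A}\log\Big(e+\frac1{\pi r(p)^2}\Big)\le C\Gamma .
\]
These two bounds and the properties of $\Theta$ give \eqref{boundG}.
\end{proof}

\subsection{Replacing a charge density by particles}
Let $\omega$ be a simple configuration in $\Lambda_N$ with $N-k^+$ positive and $N-k^-$ negative points, where $k^\pm\ge0$. Complete it with a configuration $\omega'$ of $k^+$ positive and $k^-$ negative independent uniform points in $\Lambda_N$, and put
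\[
\Psi(\omega):=\Esp_{\omega'}\big[e^{-aH(\omega+\omega')}\big].
\]

\begin{lem}\label{lem:fill}
Let $\Lambda_N$ be partitioned into $M$ squares $\Omega_j$ of side $L\ge1$, and let $0<\eta\le1$. Assume that $h\in L^2(\Lambda_N)$ satisfies $(\omega+h)(\Omega_j)=0$ for all $j$, and that
\begin{equation}\label{budget}
M+\int\Theta(|h|)\le k^\pm\le\eta N .
\end{equation}
Then
\[
\log\Psi(\omega)\ge-aH(\omega+h)-2\eta N\big(8+\log(L/\eta)\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: two densities with integer masses.} Write $h=h_+-h_-$ for the decomposition into positive and negative parts. By \eqref{budget}, the integers $\lceil\int_{\Omega_j}h_+\rceil$ have sum at most $k^+$. Distribute the remaining units, at most $N=ML^2$ of them, as evenly as possible among the squares. This gives integers
\[
k_j^+=\int_{\Omega_j}(h_++c_j),\qquad\text{with constants } 0\le c_j\le3\quad\text{and}\quad\sum_jk_j^+=k^+ .
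\]
Set $\lambda^\pm:=h_\pm+c_j$ on $\Omega_j$, so that $\lambda^+-\lambda^-=h$. By neutrality, $k_j^-:=\int_{\Omega_j}\lambda^-=k_j^++\omega(\Omega_j)$ is an integer, and $\sum_jk_j^-=k^-$. We have $\lambda^\pm\le6$ where $|h|\le3$, and $\lambda^\pm\le2|h|$ elsewhere. Hence
\begin{equation}\label{llogl}
\int\lambda^\pm\log\lambda^\pm\le2k^\pm+4\int\Theta(|h|)\le6\eta N .
\end{equation}
Let $Q$ be the following law for the labeled points of $\omega'$. For each sign and each $j$, draw $k_j^\pm$ points in $\Omega_j$ with density $\lambda^\pm/k_j^\pm$, all independently; empty groups are ignored. Then label the points of each sign in uniformly random order.

\emph{Step 2: entropy.} Fix a sign and drop it from the notation. With respect to $k$ independent uniform points, the density of the points $x_1,\dots,x_k$ of that sign is, on its support,
\[
\frac{N^k}{k!}\prod_j\frac{k_j!}{k_j^{k_j}}\prod_{i=1}^k\lambda(x_i)\le\Big(\frac{eN}k\Big)^k\prod_{i=1}^k\lambda(x_i).
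\]
Their relative entropy is thus at most $k\log(eN/k)+\int\lambda\log\lambda$. By \eqref{budget} and \eqref{llogl}, this is at most $\eta N(7+\log(1/\eta))$.

\emph{Step 3: energy.} Under $Q$ the mean of $\omega'$ is $h$, and a group of $n$ points contains $n(n-1)$ ordered pairs. Therefore
\begin{align*}
\Esp_Q[H(\omega+\omega')]
&=H(\omega+h)+\sum_{j,\pm}\frac1{k_j^\pm}\iint_{\Omega_j\times\Omega_j}\log|x-y|\,\lambda^\pm(x)\lambda^\pm(y)\,dx\,dy\\
&\le H(\omega+h)+2\eta N\log(2L).
\end{align*}
All the integrals converge absolutely because $\lambda^\pm\in L^2$. We conclude by applying \eqref{entineq} to $f=-aH(\omega+\omega')$, with the uniform law as $Q'$.
\end{proof}

\subsection{Construction of configurations}

\begin{proof}[Proof of Proposition \ref{prop:LB}]
We may assume $\Fb(\bP)<\infty$. Then $\bP\in\Pinv$, configurations are a.s.\ simple, and $\bent[\bP]$, $\Esp_P[\Wo]$, $\Esp_P[\Ws]$ are finite. Let $E_\Cs$ be the field of Lemma \ref{lem:field}. We fix $R>64$, large in terms of $\bP$ and $\ep$, and let $N\to\infty$. The constants in $O(\cdot)$ depend only on $\bP$.

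\emph{Step 1: sampling.} Put $\delta:=R^{-1/2}$ and $M:=\lfloor\sqrt{(1-\delta)N}/R\rfloor^2$. Partition $\Lambda_N$ into $M$ equal squares $\Omega_j$ with centers $\zeta_j$. Then $MR^2/N\to1-\delta$, and the side $L$ of the squares satisfies $R+4<L\le2R$ for large $N$.

Draw independent pairs $(x_j,\Cs_j)$, the $j$-th one from $\bP$ conditioned on $\sqrt Nx\in\Omega_j$. Let $\omega$ be the union of the configurations $\zeta_j+(\Cs_j\cap\sq_R)$, and let $Q_N$ be its law. The average of the laws of the pairs is $\bP$. Hence, for $f\in L^1(\bP)$,
\begin{equation}\label{LLN}
\frac1N\sum_{j=1}^Mf(x_j,\Cs_j)\longrightarrow\frac{1-\delta}{R^2}\int f\,d\bP\quad\text{in probability.}
\end{equation}
Indeed, the variance tends to zero if $f$ is bounded, and the general case follows by approximation in $L^1(\bP)$.

Let $\Poi^N$ be the restriction of $\Poi$ to $\Lambda_N$. Both $Q_N$ and $\Poi^N$ are products over the squares $\zeta_j+\sq_R$ and the rest of $\Lambda_N$, where $\omega$ is empty. So \eqref{entsup} gives, for large $N$,
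\begin{equation}\label{entQ}
\Ent(Q_N|\Poi^N)\le MR^2\,\bent[\bP]+2(N-MR^2)\le N\big(\bent[\bP]+4\delta\big).
\end{equation}

\emph{Step 2: typical configurations.} We claim that, with probability tending to $1$,
\begin{gather}
\delta N/2\le k^\pm\le2\delta N,\qquad i_N(\omega)\in B(\bP,\ep/2),\label{good1}\\
\log\Psi(\omega)\ge-N\big(a\bW(\bP)+R^{-1/4}\big).\label{good2}
\end{gather}
The bounds on $k^\pm$ follow from \eqref{LLN} with $f=\Cs^\pm(\sq_R)$.

Next, let $f_k=u(x)v(\Cs)$, where $v$ depends only on $\sq_\ell$ and $\ell<R$. For $y\in\sq_{R-\ell}$ we have $v(\theta_{\zeta_j+y}\omega)=v(\theta_y\Cs_j)$, and $u((\zeta_j+y)/\sqrt N)-u(x_j)\to0$ uniformly. The points $\zeta_j+y$ fill a proportion of $\Lambda_N$ tending to $t:=(1-\delta)(1-\ell/R)^2$. Applying \eqref{LLN} to $u(x)\int_{\sq_{R-\ell}}v(\theta_y\Cs)\,dy$ and using stationarity, we get
\[
\Big|\int f_k\,di_N(\omega)-\int f_k\,d\bP\Big|\le2(1-t)+o(1)\quad\text{in probability.}
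\]
Since $t\to1$ as $R\to\infty$ and only finitely many $f_k$ matter, \eqref{good1} follows.

To prove \eqref{good2}, apply Lemma \ref{lem:screen} to each $(\Cs_j,E_{\Cs_j})$ and translate the outputs by $\zeta_j$. They are supported in the disjoint squares $\Omega_j$; let $G$ and $h$ be their sums. Each $\Omega_j$ is neutral for $\omega+h$. Write $\Gamma_j:=\Gamma(\Cs_j,E_{\Cs_j})\ge1$. By stationarity and \eqref{Wstar}, $\Esp_P[\Gamma(\Cs,E_\Cs)]=O(R)$. So \eqref{LLN} gives $\sum_j\Gamma_j=O(N/R)$ with probability tending to $1$. Since $1/R\ll\delta$, it follows from \eqref{boundG} and \eqref{good1} that \eqref{budget} holds with $\eta=2\delta$.

Now apply Lemma \ref{lem:onsager} with the competitor $G$, giving each point of $\omega$ the radius $r(p)$ that it has in its own $\Cs_j$. By \eqref{boundG},
\[
H(\omega+h)\le\sum_{j=1}^M\Big(\frac1{2\pi}\int_{\sq_R}|E_{\Cs_j}|^2-\sum_{p\in\Cs_j\cap\sq_R}\log\frac1{r(p)}+C\Gamma_j\Big).
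\]
By Lemma \ref{lem:field} and \eqref{Wstar}, the summand has mean $R^2\bW(\bP)+O(R)$ under $P$. Thus \eqref{LLN} gives $H(\omega+h)\le N(\bW(\bP)+O(\delta))$ with probability tending to $1$. Lemma \ref{lem:fill} then yields $\log\Psi(\omega)\ge-N(a\bW(\bP)+O(\delta\log R))$, which implies \eqref{good2} for large $R$.

\emph{Step 3: change of measure.} Let $\mathcal{A}$ be the set of all simple configurations $\omega$ in $\Lambda_N$ satisfying \eqref{good1} and \eqref{good2}. It is measurable, and $Q_N(\mathcal{A})\to1$. Inequality \eqref{entineq} with $f=-\one_{\mathcal{A}}\log\Poi^N(\mathcal{A})$ gives
\[
-Q_N(\mathcal{A})\log\Poi^N(\mathcal{A})\le\Ent(Q_N|\Poi^N)+\log2 .
\]
By \eqref{entQ}, $\liminf\frac1N\log\Poi^N(\mathcal{A})\ge-\bent[\bP]-4\delta$.

Finally, let $\omega$ have law $\Poi^N$. Conditionally on any values $k^\pm\ge0$, the completed configuration $\omega+\omega'$ has law $\UN$. If $\omega\in\mathcal{A}$ and $R$ is large, then $i_N(\omega+\omega')\in B(\bP,\ep)$ for every $\omega'$, by \eqref{stable} and \eqref{good1}. Hence $\KN(B(\bP,\ep))\ge\Esp_{\Poi^N}[\one_{\mathcal{A}}\Psi]$, and
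\[
\liminf_{N\to\infty}\frac1N\log\KN(B(\bP,\ep))\ge-a\bW(\bP)-\bent[\bP]-R^{-1/4}-4R^{-1/2}.
\]
It remains to let $R\to\infty$.
\end{proof}

\section{Large deviations: upper bound}\label{sec:UB}

\subsection{The reference measure}

\begin{lem}\label{lem:sanov}
If $\bP$ is stationary, then
\begin{equation}\label{sanov}
\lim_{\ep\to0}\limsup_{N\to\infty}\frac1N\log\UN\big(i_N\in B(\bP,\ep)\big)\le-\bent[\bP].
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be a bounded continuous function of $x$ and $\Cs\cap\sq_R$, and let $\tilde f(x,\Cs):=f(x,\Cs)-\log\Esp_\Poi[e^{f(x,\cdot)}]$, which is also bounded and continuous. We have
\[
\frac N{R^2}\int\tilde f\,di_N(\Cs)=\frac1{R^2}\int_{\sq_R}\ \sum_{z\in(y+R\mathbb{Z}^2)\cap\Lambda_N}\tilde f\big(z/\sqrt N,\theta_z\Cs\big)\,dy .
\]
For fixed $y$, the terms of the sum are independent under $\Poi$ and their exponentials have mean $1$. By Jensen's inequality in $y$, the exponential of the left side has $\Poi$-mean at most $1$.

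We pass from $\Poi$ to $\UN$ in two steps. Deleting the points outside $\Lambda_N$ changes the left side by $O(\sqrt N)$, for fixed $f$ and $R$. We then condition on having $N$ points of each sign, an event of probability at least $1/(CN)$. By Markov's inequality and the continuity of $\tilde f$, the left side of \eqref{sanov} is thus at most
\[
-\frac1{R^2}\int\tilde f\,d\bP\le-\frac1{R^2}\Big(\int f\,d\bP-\log\int_\Lambda\Esp_\Poi[e^{f(x,\cdot)}]\,dx\Big),
\]
where we used the concavity of the logarithm. By \eqref{DV}, the supremum of the bracket over $f$ is $\Ent(\bP_R|dx\otimes\Poi_R)=\int_\Lambda\Ent(\bP^x_R|\Poi_R)\,dx$. We let $R\to\infty$ and use Fatou's lemma.
\end{proof}

\subsection{Contribution of close pairs}

\begin{lem}\label{lem:close}
For all $b\ge0$ and $\ep>0$ there is $\tau\in(0,1)$ such that, for all $N$ and $\bP$,
\[
\Esp_{\UN}\big[e^{S_{a,b,\tau}}\one_{i_N\in B(\bP,\ep)}\big]\le e^{\ep N}\,\UN\big(i_N\in B(\bP,2\ep)\big)+e^{-N/\ep}.
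\]
\end{lem}

\begin{proof}
Choose $\eta>0$ so small that \eqref{stable} holds and that $\{1,\dots,2N\}$ has at most $e^{\ep N/2}$ subsets of size at most $\eta N$. Let $t:=(1+1/\ep)/\eta$, and choose $\tau$ with $4\kappa_{a,b+t,\tau}\le\min(1,\ep/2)$. Denote the points by $z_i$ and let $J:=\{i:r(z_i)<\tau\}$. Since $S_{a,b+t,\tau}=S_{a,b,\tau}+t|J|$, Lemma \ref{lem:NN} gives
\[
\Esp_{\UN}\big[e^{S_{a,b,\tau}}\one_{|J|>\eta N}\big]\le e^{-t\eta N}\,\Esp_{\UN}\big[e^{S_{a,b+t,\tau}}\big]\le e^{-N/\ep}.
\]

Now fix a set $I$ of at most $\eta N$ indices. Let $\Cs_I:=(z_i)_{i\in I}$, and let $\Cs'$ be obtained from $\Cs$ by resampling these points. Then $\Cs'$ has law $\UN$ and is independent of $\Cs_I$. The nearest neighbor of a point indexed by $J$ is also indexed by $J$, so $S_{a,b,\tau}(\Cs)=S_{a,b,\tau}(\Cs_I)$ when $J=I$. Together with \eqref{stable}, this gives
\[
e^{S_{a,b,\tau}(\Cs)}\one_{J=I}\one_{i_N(\Cs)\in B(\bP,\ep)}\le e^{S_{a,b,\tau}(\Cs_I)}\one_{i_N(\Cs')\in B(\bP,2\ep)} .
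\]
By independence and Lemma \ref{lem:NN}, the right side has mean at most $e^{\ep N/2}\,\UN(i_N\in B(\bP,2\ep))$. We conclude by summing over $I$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:UB}]
Denote the left side of \eqref{UB} by $U$.

\emph{Step 1: reductions.} If $\bP\notin\mathcal{K}$, then $U=-\infty$, because $\mathcal{K}$ is closed and carries $\KN$. If $\bP$ is not stationary, there are $k$ and $y$ such that the bounded continuous function $f_k(x,\theta_y\Cs)-f_k(x,\Cs)$ has nonzero integral against $\bP$. By a change of variables, its integral against an empirical field $i_N$ tends to $0$ uniformly in the configuration. A small ball around $\bP$ thus contains no empirical field for large $N$, and again $U=-\infty$. We may therefore assume that $\bP$ is stationary with $\rho^\pm\le1$.

Fix $s\in(a,1)$. Since $-sH\le S_{s,0,1}$, H\"older's inequality and Lemma \ref{lem:NN} give
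\[
\KN(B(\bP,\ep))\le e^{4N\kappa_{s,0,1}}\,\UN\big(i_N\in B(\bP,\ep)\big)^{1-a/s}.
\]
So Lemma \ref{lem:sanov} gives $U=-\infty$ if $\bent[\bP]=\infty$. We may therefore also assume that $\bent[\bP]$, and hence $\Esp_P[\Ws]$, is finite.

\emph{Step 2: the energy near $\bP$.} Fix $R$, $b\ge0$ and a real number
\[
T<a\,\Esp_P[e_R]-a\,\Esp_P[\Ws]-b(\rho^++\rho^-).
\]
Given $\ep>0$, take $\tau$ from Lemma \ref{lem:close}. Let $\xi$ be a continuous function on $[0,1]$ that vanishes on $[0,\tau/2]$ and satisfies $0\le\xi(r)\le a\log(1/r)+b$, with equality on the right for $r\ge\tau$. Let $\varphi\in C_c(\sq_1)$ be nonnegative with integral $1$, and set
\[
\Phi(\Cs):=\sum_{p\in\Cs}\varphi(p)\,\xi(r(p)).
\]
This function is continuous. It is also bounded, because the points that contribute to it are $\tau$-separated. By stationarity and \eqref{Wstar}, $\Esp_P[\Phi]\le a\,\Esp_P[\Ws]+b(\rho^++\rho^-)$. Since $ae_R-\Phi$ is lower semi-continuous and bounded below, there is $\ep'\in(0,\ep)$ such that
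\begin{equation}\label{near}
\int(ae_R-\Phi)\,d\bar Q>T\qquad\text{for all }\bar Q\in B(\bP,\ep').
\end{equation}

Let $\Cs$ be a simple configuration in $\Lambda_N$ with $N$ points of each sign. Lemma \ref{lem:onsager} and \eqref{avg} give
\[
aH(\Cs)\ge N\int ae_R\,di_N(\Cs)-\sum_{p\in\Cs}\Big(a\log\frac1{r(p)}+b\Big)+2bN .
\]
The sum is at most $S_{a,b,\tau}(\Cs)+\sum_p\xi(r(p))$, and
\[
\sum_{p\in\Cs}\xi(r(p))=\int_{\R^2}\Phi(\theta_z\Cs)\,dz\le N\int\Phi\,di_N(\Cs)+C\sqrt N\,\|\Phi\|_\infty .
\]
By \eqref{near}, whenever $i_N(\Cs)\in B(\bP,\ep')$ we thus have
\[
-aH(\Cs)\le-N(T+2b)+S_{a,b,\tau}(\Cs)+C\sqrt N\,\|\Phi\|_\infty .
\]

\emph{Step 3: integration.} The last inequality and Lemma \ref{lem:close} give
\[
U\le-T-2b+\max\Big(\ep+\limsup_{N\to\infty}\frac1N\log\UN\big(i_N\in B(\bP,2\ep)\big),\ -\frac1\ep\Big).
\]
Letting $\ep\to0$ and using Lemma \ref{lem:sanov}, we get $U\le-T-2b-\bent[\bP]$. We optimize over $T$ and then over $R$, using Lemma \ref{lem:field}, and find
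\[
U\le-a\big(\Esp_P[\Wo]-\Esp_P[\Ws]\big)-\bent[\bP]-b\,(2-\rho^+-\rho^-).
\]
If $\rho^+=\rho^-=1$, the right side is $-\Fb(\bP)$. Otherwise $\rho^++\rho^-<2$, and letting $b\to\infty$ gives $U=-\infty$.
\end{proof}

\end{document}
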